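\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\numberwithin{equation}{section}

\begin{document}
\title[Ricci flow on surfaces with conical singularities]
{Ricci flow on surfaces with conical singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yin's theorem on the normalized Ricci flow on surfaces
with conical singularities. One estimate on a closed smooth surface gives existence
for all time and, if the Euler number is nonpositive, exponential convergence.
The cone angles are arbitrary.
\end{abstract}
\subjclass[2020]{53E20}
\keywords{Ricci flow, conical singularity}
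\maketitle

\section{Introduction}\label{sec:intro}

On a closed smooth surface, the normalized Ricci flow
\begin{equation}\label{eqn:nrf}
  \partial_t g=(r-R)g
\end{equation}
exists for all time and converges to a metric of constant curvature, by the work of
Hamilton \cite{Ham} and Chow \cite{Chow}. Here $R=2K$ is the scalar curvature and $r$
is its average. In \cite{Yin2}, Yin extended a large part of this theory to surfaces
with conical singularities. The aim of this paper is a simpler proof of the main
theorem there.

Let $S$ be a compact connected Riemann surface, let $\beta=\sum_{i=1}^n\beta_ip_i$ be a
divisor with $\beta_i>-1$, and put $S^*=S\setminus\set{p_1,\dots,p_n}$. Fix a smooth
conformal metric $\tilde g$ on $S^*$ which equals $\abs{z}^{2\beta_i}\abs{dz}^2$ in a
conformal coordinate centered at $p_i$. The singular conformal class $(S,\beta)$
consists of the metrics $e^{2u}\tilde g$ with $u$ continuous on $S$. They have cone
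angle $2\pi(1+\beta_i)$ at $p_i$, and the Euler number of the class is
$\chi(S,\beta)=\chi(S)+\sum\beta_i$. When $\chi(S,\beta)\le0$, the class contains a
metric of constant curvature \cite{McOwen,Troyanov}.

The flow that keeps the cone angles fixed was first studied in \cite{Yin1}. It should
not be confused with the flows that smooth out the cone points, for which see
\cite{Ramos,FR}. The proof in \cite{Yin2} develops a linear parabolic theory on the
conical surface from Neumann problems, obtains a local solution by iteration, proves a
continuation criterion, and then adapts Hamilton's argument. Mazzeo, Rubinstein and
Sesum \cite{MRS} treat angles less than $2\pi$, with a linear theory based on microlocal
analysis. The work closest to ours is Yin's later paper \cite{Yin3}, which repairs a gap
in \cite{Yin2} by a theory of weak solutions on conical surfaces and proves long time
existence for all angles. Both \cite{MRS} and \cite{Yin3} also give asymptotic
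expansions at the cone points, which we do not discuss.

We need some notation. Write $g(t)=e^{2u(t)}\tilde g$. A tilde marks the quantities that
belong to $\tilde g$, the subscript $0$ marks those of the initial metric
$g_0=e^{2u_0}\tilde g$, and $V_0$ is the area of $g_0$. The Dirichlet energy
$E(\phi)=\int\abs{\nabla\phi}^2dV$ depends only on the conformal class. By a
\emph{solution} we mean a classical solution of \eqref{eqn:nrf} on $S^*$ such that $u$
and $K$ are bounded on each compact time interval and have finite Dirichlet energy at
each time.

\begin{thm}\label{thm:main}
Suppose that $u_0$ and $K_0$ are bounded, are locally $C^\alpha$ on $S^*$ for some
$\alpha\in(0,1)$, and have finite Dirichlet energy. Let $r=4\pi\chi(S,\beta)/V_0$.

(a) Equation \eqref{eqn:nrf} has a unique solution with $g(0)=g_0$, and it is defined
for all $t\ge0$. The function $u$ is continuous on $S\times[0,\infty)$ and smooth on
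$S^*\times(0,\infty)$, and $E(u)$ and $E(K)$ are bounded on compact time intervals. For
every $t$, the area of $g(t)$ is $V_0$ and
\[
  \int_{S^*}K\,dV=2\pi\chi(S,\beta).
\]

(b) If $\chi(S,\beta)\le0$, then there are a metric $e^{2u_\infty}\tilde g$ in
$(S,\beta)$ of constant Gauss curvature $r/2$ and constants $C,\delta>0$ such that
\[
  \sup_{S}\abs{u(t)-u_\infty}+\sup_{S^*}\abs{K(t)-r/2}\le Ce^{-\delta t}.
\]
The convergence is smooth on compact subsets of $S^*$.
\end{thm}

This contains Theorem 1.1 of \cite{Yin2}, which we restate. The weighted H\"older space
$C^{0,\alpha}(S,\beta)$ is recalled in the Appendix. We use only the fact that its
elements are locally $C^\alpha$ on $S^*$.

\begin{cor}[Yin]\label{cor:yin}
Let $u_0,K_0\in C^{0,\alpha}(S,\beta)$, and let $u_0$, $K_0$ and $\triangle K_0$ be
bounded and of finite Dirichlet energy. For any constant $r$, \eqref{eqn:nrf} has a
solution starting at $g_0$ on some interval $[0,T]$. For $r=4\pi\chi(S,\beta)/V_0$, the
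area and the Gauss--Bonnet formula are preserved, and:

(1) if $K_0<c<0$, the solution is global and converges to a metric of constant negative
curvature;

(2) if every $\beta_i<0$, the solution is global;

(3) if every $\beta_i<0$ and $\chi(S,\beta)\le0$, it converges to a metric of constant
curvature.
\end{cor}

The assumptions on $\triangle K_0$ and on the signs of the $\beta_i$ are thus not
needed. As mentioned above, long time existence for all angles is due to \cite{Yin3}. We
have not found part (b) for all angles in the literature.

The proof rests on three observations.

(1) In geodesic polar coordinates, a cone metric is bounded above and below by a smooth
metric. Our estimates use nothing else about the metric. So we may smooth $g_0$ and its
curvature \emph{independently}, ignoring both the relation between them and the
conformal structure. The curvature created by rounding off a tip then never appears, and
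the cone angle plays no role.

(2) Hamilton's potential $f$ can be defined by an ordinary differential equation in
time. The maximum principle for $f$ bounds the conformal factor, and the evolution of
$E(f)$ bounds $\int\norm{R-r}_{L^2}^2dt$. We need no pointwise bound for $\nabla f$,
which is the source of the angle restriction in \cite{Yin2}.

(3) By Ladyzhenskaya's inequality, $\int\norm{R-r}_{L^2}^2dt$ is exactly the exponent
that Gronwall's lemma produces in the evolution of $E(R)$. This one computation gives
both the curvature bound and the exponential decay.

As a result, no linear parabolic theory, maximum principle, iteration or continuation
argument is needed on the singular surface, and the three cases of Corollary
\ref{cor:yin} are proved together. We quote only textbook facts on smooth surfaces and
Euclidean domains: the Poincar\'e and Sobolev inequalities, solvability of the Poisson
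equation, the elliptic De Giorgi--Nash estimate, the classical maximum principle,
Schauder estimates, and short time existence for smooth quasilinear parabolic equations.

\begin{rem}
The individual ingredients are known. The potential, and the bound for the conformal
factor that it gives, come from \cite{Ham}; see also \cite[Chapter 5]{CK}. The plan of
bounding the conformal factor first and the curvature afterwards is that of \cite{Yin3}.
Comparison with a Euclidean metric in polar coordinates is standard for conical flows;
see for example \cite{CW}. Approximation by smooth twisted flows was used by Wang
\cite{Wang} and by Liu and Zhang \cite{LZ}, and our approximating equation is a form of
the mean field type flow of Cast\'eras \cite{Cas}. Struwe \cite{Struwe} treated the
smooth Ricci flow by integral estimates. The Gronwall argument in (3) is modelled on
Ladyzhenskaya's for the two-dimensional Navier--Stokes equations \cite{Lad}. What we add
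is a combination of these ideas whose constants survive the crude smoothing in (1).
\end{rem}

\section{Basic estimates}\label{sec:basic}

This section replaces $S$ by a smooth surface adapted to the cone metric and collects
two lemmas.

Near $p_i$, put $\rho=\abs z^{1+\beta_i}/(1+\beta_i)$, $\theta=\arg z$ and
$\zeta=(\rho\cos\theta,\rho\sin\theta)$. Then
\[
  \tilde g=d\rho^2+(1+\beta_i)^2\rho^2d\theta^2,\qquad
  \abs{d\zeta}^2=d\rho^2+\rho^2d\theta^2 .
\]
Using $\zeta$ instead of $z$ as the chart at each $p_i$ makes the topological surface
$S$ into a closed smooth surface $M$, in which $S^*$ keeps its smooth structure. Fix a
smooth metric $h$ on $M$, and call a metric $g$ \emph{$\Lambda$-bounded} if
$\Lambda^{-1}h\le g\le\Lambda h$. By the formulas above, $\tilde g$ and $g_0$ are
$\Lambda$-bounded on $S^*$ for some $\Lambda$. H\"older norms on $M$ always refer to
$h$.

\begin{lem}\label{lem:elliptic}
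There are $C>0$ and $\gamma\in(0,1)$, depending only on $(M,h)$ and $\Lambda$, with the
following property. If $g$ is a smooth $\Lambda$-bounded metric on $M$ and $\phi$ is a
smooth function with $\int_M\phi\,dV=0$, then
\begin{align}
  \norm\phi_4^4&\le C\norm\phi_2^2\,E(\phi),\label{eqn:lady}\\
  E(\phi)+\norm\phi_{C^\gamma}^2&\le C\norm{\triangle\phi}_2^2.\label{eqn:elliptic}
\end{align}
Here $dV$, $\triangle$, $E$ and the $L^p$ norms $\norm\cdot_p$ are those of $g$.
\end{lem}

\begin{proof}
The Poincar\'e and Sobolev inequalities
\[
  \min_{c\in\mathbb R}\norm{\psi-c}_2^2\le CE(\psi),\qquad
  \norm\psi_2\le C(\norm{\nabla\psi}_1+\norm\psi_1)
\]
hold for $h$. They hold for $g$ because each term changes by a factor controlled by
$\Lambda$. The first gives $\norm\phi_2^2\le CE(\phi)$. The second, with $\psi=\phi^2$,
then gives \eqref{eqn:lady}. Since $E(\phi)\le\norm\phi_2\norm{\triangle\phi}_2$, we
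also get $\norm\phi_2^2+E(\phi)\le C\norm{\triangle\phi}_2^2$.

The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} states that a solution of
$\partial_i(a^{ij}\partial_j\phi)=F$ in the unit disc $B_1\subset\mathbb R^2$ satisfies
\[
  \norm\phi_{C^\gamma(B_{1/2})}\le C(\norm\phi_{L^2(B_1)}+\norm F_{L^2(B_1)}),
\]
where $C$ and $\gamma$ depend only on positive upper and lower bounds for the symmetric
matrix $(a^{ij})$. We apply it in finitely many fixed charts, with
$a^{ij}=\sqrt{\det g}\,g^{ij}$ and $F=\sqrt{\det g}\,\triangle\phi$, to obtain
\eqref{eqn:elliptic}.
\end{proof}

For large $k$, let $\eta_k:M\to[0,1]$ be a smooth function which vanishes on the discs
$\set{\rho\le1/k}$, equals $1$ outside the discs $\set{\rho\le2/k}$, and satisfies
$\abs{\nabla\eta_k}_h\le Ck$. The discs have area $O(k^{-2})$, so the energies
$E(\eta_k)$ are bounded. These cut-off functions give a quick proof of the following
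fact, a version of which appears in \cite[Section 2.2]{Yin2}.

\begin{lem}\label{lem:parts}
Let $\phi,\psi\in C^2(S^*)$ have finite Dirichlet energy, and let $\psi$ and
$\triangle_0\phi$ be bounded. Then, with respect to $g_0$,
\[
  \int_{S^*}\psi\,\triangle_0\phi\,dV_0
  =-\int_{S^*}\langle\nabla\psi,\nabla\phi\rangle\,dV_0 .
\]
\end{lem}

\begin{proof}
The identity holds with $\eta_k\psi$ in place of $\psi$. The term containing
$\nabla\eta_k$ is at most
$\norm\psi_\infty E(\eta_k)^{1/2}\norm{\nabla\phi}_{L^2(\set{\rho\le2/k})}$, which tends
to zero. The other two terms converge by dominated convergence.
\end{proof}

\section{The approximating equation}\label{sec:smooth}

This section contains the main estimate. If $g=e^wg_0$, then
$R=e^{-w}(R_0-\triangle_0w)$, and \eqref{eqn:nrf} reads $\partial_tw=r-R$. The flow is
therefore the case $\hat g=g_0$, $\hat q=R_0-r$ of the problem
\begin{equation}\label{eqn:w}
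  \partial_te^w=\hat\triangle w-\hat q+r(e^w-1),\qquad w(0)=0,
\end{equation}
where $\hat\triangle$ is the Laplacian of $\hat g$. We study \eqref{eqn:w} for smooth
data on $M$, with no relation assumed between $\hat q$ and the curvature of $\hat g$. In
this section $E$ is the Dirichlet energy of $\hat g$, and $r^+=\max\set{r,0}$.

\begin{prop}\label{prop:smooth}
Let $r\in\mathbb R$, let $\hat g$ be a smooth $\Lambda$-bounded metric on $M$, and let
$\hat q$ be a smooth function with
\[
  \int_M\hat q\,d\hat V=0,\qquad\norm{\hat q}_\infty+E(\hat q)\le\Lambda .
\]
Then \eqref{eqn:w} has a smooth solution on $M\times[0,\infty)$, and for
$0\le t<T<\infty$,
\begin{equation}\label{eqn:est}
  \norm{w(t)}_{C^\gamma}+E(w(t))\le C,\qquad
  \norm{\partial_tw(t)}_\infty^2+E(\partial_tw(t))\le Ce^{-2\delta t}.
\end{equation}
The positive constants $C,\gamma,\delta$ depend only on $(M,h)$, $\Lambda$, $r$ and
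$r^+T$. In particular, they are independent of $T$ if $r\le0$.
\end{prop}

\begin{proof}
The equation is quasilinear and parabolic, with smooth data on a closed surface, so it
has a smooth solution for a short time. We prove \eqref{eqn:est} for any smooth solution
on $[0,T)$. Set
\[
  g=e^w\hat g,\qquad q=-\partial_tw,
\]
so that $q(0)=\hat q$. The function $q$ plays the part of $R-r$. Below, $\triangle$,
$dV$ and $\norm\cdot_p$ refer to $g(t)$.

\smallskip
{\bf Step 1. Evolution equations.}
Differentiating \eqref{eqn:w} in $t$ gives
\begin{equation}\label{eqn:ode}
  \partial_t(e^wq)=\hat\triangle q+re^wq .
\end{equation}
Let $f_0$ be the solution of $\hat\triangle f_0=\hat q$ with mean zero. By
\eqref{eqn:elliptic}, $\norm{f_0}_\infty+E(f_0)\le C$. Define $f$ by the ordinary
differential equation
\[
  \partial_tf=q+rf,\qquad f(0)=f_0 .
\]
Then $\hat\triangle f$ and $e^wq$ both solve $\partial_tX=\hat\triangle q+rX$ with
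$X(0)=\hat q$, so they are equal. Thus $\triangle f=q$, and in particular
$\int_Mq\,dV=0$. The definition of $f$ and equation \eqref{eqn:ode} now become
\begin{equation}\label{eqn:fq}
  \partial_tf=\triangle f+rf,\qquad\partial_tq=\triangle q+rq+q^2 .
\end{equation}

\smallskip
{\bf Step 2. The conformal factor.}
By the maximum principle, $\abs f\le e^{rt}\norm{f_0}_\infty$. Since
$\partial_tw=rf-\partial_tf$,
\[
  \abs w=\Bigl|f_0-f+r\int_0^tf\,ds\Bigr|
  \le\bigl(1+e^{rt}+\abs{e^{rt}-1}\bigr)\norm{f_0}_\infty
  \le2e^{r^+T}\norm{f_0}_\infty .
\]
Hence Lemma \ref{lem:elliptic} applies to all the metrics $g(t)$ with uniform constants.

\smallskip
{\bf Step 3. Two energies.}
Since $E$ is conformally invariant, every smooth function $\phi(x,t)$ satisfies
$\frac d{dt}E(\phi)=-2\int_M\partial_t\phi\,\triangle\phi\,dV$. For $\phi=f$ this says
\[
  \frac d{dt}\bigl(e^{-2rt}E(f)\bigr)=-2e^{-2rt}\norm q_2^2 ,
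\]
and therefore
\begin{equation}\label{eqn:l2}
  \int_0^T\norm q_2^2\,dt\le\tfrac12e^{2r^+T}E(f_0)\le C .
\end{equation}
For $\phi=q$ it says
\begin{align*}
  \frac d{dt}E(q)&=-2\norm{\triangle q}_2^2-2\int_Mq^2\triangle q\,dV+2rE(q)\\
  &\le-\norm{\triangle q}_2^2+\norm q_4^4+2rE(q).
\end{align*}
Put $m(t)=\norm{q(t)}_\infty$. We estimate the first term on the right by
\eqref{eqn:elliptic} and the second by \eqref{eqn:lady}. For some $\delta>0$ this gives
\[
  \frac d{dt}E(q)+2\delta\bigl(E(q)+m^2\bigr)\le a(t)E(q),\qquad
  a=C\norm q_2^2+2r^+ .
\]
By \eqref{eqn:l2}, $\int_0^Ta\,dt\le C$. Multiplying by $\exp(2\delta t-\int_0^ta)$ and
integrating, we obtain
\begin{equation}\label{eqn:key}
  e^{2\delta t}E(q(t))+2\delta\int_0^te^{2\delta s}m(s)^2\,ds
  \le E(\hat q)\exp\int_0^Ta\,dt\le C .
\end{equation}

\smallskip
{\bf Step 4. The pointwise bound for $q$.}
Regard $q^2$ as a source term in \eqref{eqn:fq}. The maximum principle gives
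\[
  m(t)\le e^{r^+T}\Bigl(m(s)+\int_s^tm^2\Bigr),\qquad0\le s\le t<T .
\]
If $t\le1$, take $s=0$. If $t>1$, then $\int_{t-1}^tm^2\le Ce^{-2\delta t}$ by
\eqref{eqn:key}, so we may take $s\in[t-1,t]$ with $m(s)\le Ce^{-\delta t}$. In both
cases $m(t)\le Ce^{-\delta t}$. Together with \eqref{eqn:key}, this is the second
estimate in \eqref{eqn:est}.

It follows that $\hat\triangle w=\hat q-e^wq-r(e^w-1)$ is bounded. Apply
\eqref{eqn:elliptic}, for the metric $\hat g$, to $w$ minus its mean. Together with Step
2, this gives the first estimate in \eqref{eqn:est}.

\smallskip
{\bf Step 5. Existence for all time.}
By \eqref{eqn:est}, $w$ is uniformly H\"older continuous on $M\times[0,T)$. Hence
\begin{equation}\label{eqn:linear}
  \partial_tw=e^{-w}\hat\triangle w+r-e^{-w}(\hat q+r)
\end{equation}
may be read as a linear, uniformly parabolic equation whose coefficients and source are
H\"older continuous. The Schauder estimates \cite[Chapter IV]{LSU}, applied repeatedly,
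bound all derivatives of $w$ on $M\times[0,T)$. These last bounds depend on higher
derivatives of $\hat g$ and $\hat q$, but they suffice to continue the solution past any
finite $T$.
\end{proof}

\section{Long time existence and convergence}\label{sec:proof}

We now prove Theorem \ref{thm:main} by passing to the limit in Proposition
\ref{prop:smooth}, and then deduce Corollary \ref{cor:yin}.

\subsection{The initial data}
The curvature equation
\begin{equation}\label{eqn:gauss}
  \tilde\triangle u_0=\tilde K-e^{2u_0}K_0
\end{equation}
shows that $u_0$ is locally $C^{2,\alpha}$ on $S^*$. It also shows that $u_0$ extends
continuously to $S$. Indeed, in the coordinate $z$ at $p_i$, the Euclidean Laplacian of
$u_0$ is $O(\abs z^{2\beta_i})$. It thus lies in $L^p$ for some $p>1$ and has a
continuous Newtonian potential. The difference between $u_0$ and this potential is
bounded and harmonic in a punctured disc, so its singularity is removable.

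The circles $\set{\rho=\mathrm{const}}$ around $p_i$ have total geodesic curvature
$2\pi(1+\beta_i)$ for $\tilde g$. The Gauss--Bonnet formula with boundary therefore
gives $\int\tilde K\,d\tilde V=2\pi\chi(S,\beta)$. By \eqref{eqn:gauss} and Lemma
\ref{lem:parts} with $\phi=u_0$ and $\psi=1$, the integral $\int K_0\,dV_0$ has the same
value. Our choice of $r$ thus means that
\begin{equation}\label{eqn:mean}
  \int_{S^*}q_0\,dV_0=0,\qquad\text{where }q_0=R_0-r .
\end{equation}

The metrics $\eta_kg_0+(1-\eta_k)h$ are $C^2$ on $M$ and are $\Lambda$-bounded with
$\Lambda$ independent of $k$. The functions $\eta_kq_0$ lie in $C^\alpha(M)$ and are
bounded in $L^\infty\cap W^{1,2}(M,h)$, because $E(\eta_k)$ is bounded. Mollify them,
with errors less than $1/k$ in $C^2(M)$ and in $C^{\alpha/2}\cap W^{1,2}(M)$
respectively. Call the resulting metric $\hat g_k$, and let $\hat q_k$ be the resulting
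function minus its mean with respect to $\hat g_k$. These means tend to zero, by
\eqref{eqn:mean} and bounded convergence. So for large $k$ the pairs
$(\hat g_k,\hat q_k)$ satisfy the hypotheses of Proposition \ref{prop:smooth} with a
single $\Lambda$, and
\[
  \hat g_k\to g_0\ \text{ in }C^2_{\rm loc}(S^*),\qquad
  \hat q_k\to q_0\ \text{ in }C^{\alpha/2}_{\rm loc}(S^*).
\]

\subsection{Existence}
Let $w_k$ be the corresponding solutions of \eqref{eqn:w}. By \eqref{eqn:est} and the
Arzel\`a--Ascoli theorem, a subsequence converges to a continuous function $w$,
uniformly on $M\times[0,T]$ for every $T$. On compact subsets of $S^*\times[0,\infty)$,
the coefficients and the source in \eqref{eqn:linear} have H\"older bounds independent
of $k$, and $w_k(0)=0$. The Schauder estimate, interior in space and up to the initial
time \cite[Chapter IV, Theorem 10.1]{LSU}, then gives uniform local H\"older bounds for
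$\partial_tw_k$, $\nabla w_k$ and $\nabla^2w_k$. Hence these derivatives converge locally
uniformly on $S^*\times[0,\infty)$.

It follows that $g=e^wg_0$ satisfies \eqref{eqn:nrf} on $S^*$, with
\[
  u=u_0+w/2,\qquad R-r=-\partial_tw .
\]
The estimates \eqref{eqn:est} pass to $w$. For the energies, this is weak lower
semicontinuity in $W^{1,2}(M,h)$, since all the metrics involved are $\Lambda$-bounded.
So $g$ is a solution, $u$ is continuous on $S\times[0,\infty)$, and $E(u)$ and $E(K)$
are bounded on compact time intervals. Moreover,
\begin{equation}\label{eqn:u}
  \partial_tu=e^{-2u}(\tilde\triangle u-\tilde K)+r/2 ,
\end{equation}
and $\tilde g$ is smooth on $S^*$, so $u$ is smooth on $S^*\times(0,\infty)$ by interior
regularity.

The identity $\int q\,dV=0$ of Step 1 passes to the limit by bounded convergence, which
gives $\int_{S^*}(R-r)\,dV=0$. As $\partial_tdV=(r-R)\,dV$, the area is constant. Hence
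$\int_{S^*}K\,dV=rV_0/2=2\pi\chi(S,\beta)$.

\subsection{Uniqueness}
This is the usual energy argument, as in \cite[Section 4]{Yin2}. Let $e^{w_1}g_0$ and
$e^{w_2}g_0$ be two solutions on $[0,T]$ starting at $g_0$, with scalar curvatures $R_1$
and $R_2$. The functions $w_j$, $\partial_tw_j=r-R_j$ and
$\triangle_0w_j=R_0-e^{w_j}R_j$ are bounded. Subtracting the two equations
\eqref{eqn:w}, we find for $v=w_1-w_2$ that
\[
  e^{w_1}\partial_tv=\triangle_0v+R_2(e^{w_1}-e^{w_2}).
\]
Let $y(t)=\int_{S^*}v^2e^{w_1}dV_0$. The integrand has a bounded time derivative, so we
may differentiate under the integral sign. Lemma \ref{lem:parts} gives
$y'\le-2E(v)+Cy\le Cy$. Since $y(0)=0$, we have $v\equiv0$. This proves part (a).

\subsection{Convergence}
If $\chi(S,\beta)\le0$, then $r\le0$, and the constants in \eqref{eqn:est} do not depend
on $T$. Thus
\[
  \abs{\partial_tu}=\abs{K-r/2}\le Ce^{-\delta t}\qquad\text{on }S^*\times[0,\infty).
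\]
Integrating in time, we see that $u(t)$ converges uniformly, at the same rate, to a
continuous function $u_\infty$ on $S$. By \eqref{eqn:est}, $u$ is H\"older continuous in
space and time on each compact subset of $S^*$, uniformly as $t\to\infty$. The interior
Schauder estimates for \eqref{eqn:u}, on time intervals of length one, bound all its
derivatives there for $t\ge1$. The convergence is therefore smooth on compact subsets of
$S^*$, and $e^{2u_\infty}\tilde g$ has Gauss curvature $r/2$. This completes the proof of
Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:yin}]
The hypotheses imply those of Theorem \ref{thm:main}. Let $r=4\pi\chi(S,\beta)/V_0$ and
let $g(t)$ be the solution given there. Part (a) gives the area, the Gauss--Bonnet
formula and (2), and part (b) gives (3). If $K_0<c<0$, then $r<0$ by \eqref{eqn:mean},
so (1) also follows from (a) and (b).

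For any other constant $r_1$, solve $\sigma'=r_1\sigma-r$ with $\sigma(0)=1$, and put
$\tau(t)=\int_0^t\sigma^{-1}$. As long as $\sigma>0$, the metric
$g_1(t)=\sigma(t)g(\tau(t))$ satisfies
\[
  \partial_tg_1=(r_1\sigma-R_g)\,g=(r_1-R_{g_1})\,g_1 .
\]
It is the required local solution.
\end{proof}

\appendix
\section{Weighted H\"older spaces}

The proof is complete without this appendix. Its purpose is to check that our solution
lies in the spaces used in Sections 4 and 5 of \cite{Yin2} when the initial data do.

A function $\phi$ belongs to $C^{l,\alpha}(S,\beta)$ if it is locally $C^{l,\alpha}$ on
$S^*$ and, at each cone point, the functions $\phi(\lambda\rho,\theta)$ are bounded in
$C^{l,\alpha}(\set{1\le\rho\le2})$ as $\lambda\to0$. The space $\mathcal P^{l,\alpha,T}$
is defined in the same way, using the parabolic H\"older norms of
$\phi(\lambda\rho,\theta,\lambda^2s)$ for $0\le s\le T/\lambda^2$.

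\begin{lem}
If $u_0,K_0\in C^{2,\alpha}(S,\beta)$ in Theorem \ref{thm:main}, then
$u,K\in\mathcal P^{2,\alpha,T}$ for every $T$.
\end{lem}

\begin{proof}
On the annulus $\set{1/2<\rho<4}$, the rescaled functions satisfy, for $s>0$,
\[
  \partial_su=e^{-2u}\tilde\triangle u+\lambda^2r/2=\lambda^2(r/2-K),\qquad
  \partial_sK=e^{-2u}\tilde\triangle K-2(\partial_su)K .
\]
Both are continuous up to $s=0$, with initial values bounded in $C^{2,\alpha}$. The
functions $u$, $K$, $\partial_su$ and $\tilde\triangle u$ are bounded independently of
$\lambda$. By the gradient estimate for the Poisson equation, $u$ is then uniformly
Lipschitz in space and time on a slightly smaller annulus. Apply local Schauder theory,
on time intervals of length one, first to the equation for $u$ and then to the equation
for $K$. This gives the required bounds on $\set{1\le\rho\le2}$. Away from the cone
points, the same argument works without rescaling.
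\end{proof}

\end{document}
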